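\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}
\title{Legendrian singular links with the same resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An, Bae and Kim proved that a Legendrian singular link is not determined by its classical invariants, its resolutions and the invariants coming from the orders at its singular points. We give an elementary proof, which also yields arbitrarily large families of examples. The links differ only in the position of a stabilization, and one application of the Conway skein relation tells them apart.
\end{abstract}
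\maketitle
\tableofcontents

\section{Introduction}

A Legendrian singular link is an oriented immersed Legendrian link in the standard contact $3$-sphere whose self-intersections are double points with distinct tangent lines. Such links occur in the theory of finite type invariants \cite{FT}, and An, Bae and Kim \cite{ABK} began their study up to contact isotopy. One may forget the contact structure and obtain a singular link type, or resolve the double points and obtain Legendrian links. In addition, the oriented contact plane orders the two branches at each double point, and these orders refine both kinds of data.

The main application of the theory in \cite{ABK} is that all this information still fails to determine the link \cite[Theorem~1.4]{ABK}. The goal of this article is a short proof of that theorem. It is the case $n=1$ of the following.

\begin{thm}\label{thm:main}
For every $n\geq1$ there are Legendrian singular links $L_0,\dots,L_n$, no two of which are contact isotopic, which share
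\begin{enumerate}
\item their singular link type, together with all orders and markings;
\item their Thurston--Bennequin and rotation numbers, total and componentwise;
\item the Legendrian types of all their resolutions, partial or full, together with the markings.
\end{enumerate}
\end{thm}

The proof in \cite{ABK} compares a singular knot of degree one with its reverse. It develops the singular connected sum and its description by fronts, and sums both knots with an auxiliary link. The results are recognized as two Legendrian $m(6_1)$ knots and are separated by linearized Legendrian contact homology. That the other invariants agree is a matter of checking diagrams.

Our examples have three components and degree two, and the argument rests on two observations. Suppose that a knot $C$ meets each of two disjoint knots $A$ and $B$ once, and is thereby cut into arcs $e$ and $e'$. First, every resolution joins $e$ to $e'$, so it cannot remember which of the two has been stabilized. Second, before resolving, the contact planes along $e$ determine a band sum of $A$ and $B$. A stabilization of $e$ twists the band and a stabilization of $e'$ does not, and the twist changes the Conway polynomial if $A$ and $B$ have nonzero linking number. Thus we need no singular connected sum, no contact homology and no classification of Legendrian knots.

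The ingredients have the following sources. Sliding a stabilization along an arc is standard; see \cite{FT}. The second Conway coefficient of a band sum, taken modulo the linking number, is Nikkuni's invariant of spatial handcuff graphs \cite{N1,N2}. Here the contact framing selects the band and makes that invariant an integer. The contact framing of a Legendrian graph was used as an invariant by O'Donnol and Pavelescu \cite{OP} and by Lambert-Cole and O'Donnol \cite{LO}. The latter observe that in a topologically trivial graph, twisting can be traded between the two edges of a cut pair. In our examples the linking of $A$ and $B$ obstructs such a trade.

The proof of Theorem~\ref{thm:main} ends in \S\ref{sec:proof}, and the rest of the article consists of two independent complements. In \cite{ABK} the classical invariants are $tb$ and $r$, whereas \cite{LO} counts the whole contact framing as classical. In \S\ref{sec:framing} the same construction gives a pair which shares that as well. Appendix~\ref{sec:sum} gives a direct proof that the singular connected sum is well-defined \cite[Theorem~1.1]{ABK}, the fact on which the original argument depends. The results on decompositions and units \cite[Theorems~1.2 and~1.3]{ABK} play no part in either argument and are not treated here.

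\section{Preliminaries}

\subsection{Orders and markings}
Let $\xi=\ker\lambda$ be the standard co-oriented contact structure on $S^3$. We identify the complement of a point with $(\R^3,\ker\alpha_0)$, where $\alpha_0=dz-y\,dx$, and call the projection to the $xz$-plane the \emph{front}. Links are oriented, and isotopies are ambient. The \emph{degree} of a singular link is its number of double points.

Let $p$ be a singular point of a Legendrian singular link $L$. The two branches at $p$ are called \emph{first} and \emph{second} in such a way that their tangent vectors form a positive basis of $(\xi_p,d\lambda)$. This is the \emph{order} at $p$, and contact isotopies preserve it. Fix a small ball about $p$. The order and the orientation label the four points where $L$ meets its boundary, the \emph{nearby points} of $p$. The \emph{marking} of a path in $L$ is the sequence of nearby points through which it passes.

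\subsection{Resolutions}
A \emph{resolution} at $p$ replaces the cross in the ball by two disjoint Legendrian arcs with the same four ends. There are four of them: $R_+$ and $R_-$ push the branches apart, while $R_0$ and $R_\infty$ join adjacent ends. Their precise shapes will not matter. A \emph{marked} resolution keeps the labelled nearby points. In \cite{ABK} these are used to label the components of a resolution and to orient $R_\infty$.

\begin{defn}\label{def:twins}
Let $L$ and $L'$ have the same singular points and coincide in the balls about them. We call $L$ and $L'$ \emph{twins} if the following hold.
\begin{enumerate}
\item A smooth isotopy, stationary on the balls, carries $L$ to $L'$.
\item The links $L$ and $L'$, and their corresponding components, have the same Thurston--Bennequin number $tb$ and rotation number $r$.
\item If a nonempty set of singular points is resolved in the same way in $L$ and $L'$, then the results are related by a contact isotopy whose time-one map fixes every point of the link lying in the balls.
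\end{enumerate}
\end{defn}

For a fixed choice of balls this is an equivalence relation. The maps in (1) and (3) fix the nearby points and the directions of the strands through them. Hence twins share all the data listed in Theorem~\ref{thm:main}, including any labels and orientations derived from the markings.

\subsection{Stabilizations}
The \emph{stabilization} $S_\pm(L,s)$ inserts a small positive or negative zigzag at a nonsingular point $s$, which we always take outside the balls. It can be undone by a smooth isotopy supported near $s$. It lowers $tb$ by $1$ and changes $r$ by $\pm1$, both for $L$ and for the component containing $s$.

\begin{lem}\label{lem:slide}
Let $a$ be an oriented embedded arc in a Legendrian singular link $M$, containing no singular point, and let $s,s'$ be interior points of $a$. Then stabilizations of the same sign at $s$ and at $s'$ are related by a contact isotopy supported in any given neighborhood of $a$. Its time-one map can be taken to fix every point of $M$ outside small neighborhoods of $s$ and $s'$.
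\end{lem}

\begin{proof}
By the Legendrian neighborhood theorem \cite[\S2.5]{Ge}, we may regard $a$ as a segment of the $x$-axis in $(\R^3,\ker\alpha_0)$. Shrink the zigzag by the contact dilations $(tx,ty,t^2z)$ centered at $s$, translate it along the axis to $s'$, and let it grow again. After a reparametrization of the arc, the first and last embeddings of this Legendrian isotopy agree away from $s$ and $s'$. An isotopy of parametrized Legendrian curves extends to a contact isotopy supported near the moving part \cite[\S2.6]{Ge}.
\end{proof}

\section{Chains and band sums}

\subsection{Chains}

\begin{defn}
A \emph{chain} is a Legendrian singular link $L=A\cup C\cup B$ with three embedded components such that
\[
A\cap C=\{p\},\qquad C\cap B=\{q\},\qquad A\cap B=\emptyset,
\]
where $C$ is the second branch at $p$ and the first branch at $q$. We write $e$ for the arc of $C$ running from $p$ to $q$, and $e'$ for the arc running from $q$ to $p$.
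\end{defn}

The component $C$ is the only one with two singular points, and the orders distinguish $p$ from $q$. Therefore a contact isotopy between two chains respects the labels $A$, $B$, $e$ and $e'$. Note also that a stabilization of a chain is a chain.

\begin{ex}\label{ex:chain}
Put $h(x)=(1-x^2)^{3/2}$ for $|x|\leq1$, and consider the Legendrian unknots with fronts
\[
A:\ z=\pm h(x),\qquad B:\ z=1\pm h(x),\qquad C:\ z=\tfrac12\pm\tfrac32h(x/2),
\]
shown in Figure~\ref{fig:chain}. The fronts of $A$ and $B$ cross twice and form a Hopf link. For $|x|\leq 1$ we have
\[
1+h(x)\leq2-x^2\leq2-\tfrac9{16}x^2\leq\tfrac12+\tfrac32h(x/2).
\]
By this and the symmetry $z\mapsto1-z$, the front of $C$ touches that of $B$ only at $(0,2)$ and that of $A$ only at $(0,-1)$. At both tangencies the second derivatives differ, so the Legendrian lifts meet with distinct tangent lines. Orient $C$ arbitrarily, and then orient $A$ and $B$ so that the orders are as required. This is a chain with $lk(A,B)=\pm1$.
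\end{ex}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.6]
\draw[samples=121,domain=0:360,variable=\t] plot ({cos(\t)},{sin(\t)*sin(\t)*sin(\t)});
\draw[samples=121,domain=0:360,variable=\t] plot ({cos(\t)},{1+sin(\t)*sin(\t)*sin(\t)});
\draw[thick,samples=121,domain=0:360,variable=\t] plot ({2*cos(\t)},{0.5+1.5*sin(\t)*sin(\t)*sin(\t)});
\node at (0,-1) {$\bullet$};
\node at (0,2) {$\bullet$};
\node at (0,-1.3) {$p$};
\node at (0,2.3) {$q$};
\node at (0,-0.5) {$A$};
\node at (0,1.5) {$B$};
\node at (1.55,1.25) {$e$};
\node at (-1.55,1.25) {$e'$};
\end{tikzpicture}
\caption{The front of a chain, with $C=e\cup e'$}
\label{fig:chain}
\end{figure}

\subsection{Resolutions of a stabilized chain}

\begin{prop}\label{prop:twins}
Let $L$ be a chain, $s\in e$ and $s'\in e'$. For either sign, $S_\pm(L,s)$ and $S_\pm(L,s')$ are twins.
\end{prop}

\begin{proof}
Conditions (1) and (2) of Definition~\ref{def:twins} hold because both links are obtained from $L$ by a stabilization of the same sign on the same component.

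For (3), suppose that $p$ is among the resolved points; the case of $q$ is symmetric. Let $M$ be the result of resolving $L$ at $p$ only. Of the four ends on the boundary of the ball about $p$, two belong to $A$, one to $e'$ and one to $e$. The resolution joins them in pairs. So either $e'$ is joined directly to $e$, or it is joined to $e$ through $A$.

In both cases $s'$ and $s$ lie on an embedded arc $a\subset M$ which misses the ball about $q$. Since $e'$ enters the ball about $p$ and $e$ leaves it, $a$ can be oriented compatibly with both. The two stabilizations then have the same sign on $a$, and Lemma~\ref{lem:slide} provides the required contact isotopy. It is supported away from the ball about $q$, so it also works if $q$ is resolved in any way.
\end{proof}

\begin{rmk}
We used only that the four ends are joined in pairs. Thus the two links also become contact isotopic when an arbitrary nonsingular Legendrian tangle is inserted at $p$ or at $q$.
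\end{rmk}

\subsection{Obstruction from the band sum}
Let $a_2(K)$ be the coefficient of degree two in the Conway polynomial of a knot $K$. It does not depend on the orientation of $K$. If knots $K_+$ and $K_-$ differ at one crossing, positive in $K_+$ and negative in $K_-$, and $K_0$ is the two-component link given by the oriented smoothing there, then the skein relation says \cite{K}
\begin{equation}\label{eq:skein}
a_2(K_+)-a_2(K_-)=lk(K_0).
\end{equation}

Let $L$ be a chain. Choose a thin band with core $e$, tangent to $\xi$ along $e$, which meets $A\cup B$ exactly in its two short sides. These are small arcs of $A$ and $B$ about $p$ and $q$. To obtain such a band, flow $e$ for a short time in both directions along a vector field which is tangent to $A$ and $B$ and spans $\xi$ together with $Te$ along $e$. Let $K(L)$ be the knot obtained from $A\cup B$ by replacing the short sides of the band with the long sides, and put
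\[
I(L)=a_2(K(L)).
\]
A thin band is determined up to isotopy by its core and its framing, so $I(L)$ does not depend on the choice. A contact isotopy between chains preserves $\xi$ and the labels $A$, $B$ and $e$, and hence carries one such band to another. Therefore \emph{$I$ is a contact isotopy invariant of chains.}

Let $\ell(L)$ be the linking number of $A$ and $B$ with the orientations they inherit from an orientation of $K(L)$. Thus $\ell(L)=\pm lk(A,B)$.

\begin{prop}\label{prop:band}
Let $L$ be a chain, $s\in e$ and $s'\in e'$. Then
\[
I(S_\pm(L,s))=I(L)+\ell(L),\qquad I(S_\pm(L,s'))=I(L),
\]
and neither stabilization changes $\ell$.
\end{prop}

\begin{proof}
A stabilization at $s'$ leaves $A\cup e\cup B$ untouched, so it does not change $K(L)$.

For a stabilization at $s$, undo the zigzag by a smooth isotopy supported near $s$. This carries the new band to a band along $e$ which agrees with the old one away from $s$. Since $tb(C)$ has dropped by one, the two bands differ by one negative full twist. In particular their long sides join the same points, so $\ell$ is unchanged.

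The long sides run in opposite directions in the band sum, so the twist contributes two positive crossings. Changing one of them removes the twist and gives $K(L)$. Smoothing it cuts the band, whose two halves then retract to $A$ and $B$. Now apply \eqref{eq:skein}.
\end{proof}

\section{Applications}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $L$ be any chain with $lk(A,B)\neq0$, such as the one in Example~\ref{ex:chain}. For $0\leq k\leq n$, let $L_k$ be obtained from $L$ by $k$ positive stabilizations on $e$ and $n-k$ on $e'$, where $L_{k+1}$ arises from $L_k$ by moving one zigzag. By Proposition~\ref{prop:twins}, $L_k$ and $L_{k+1}$ are twins, so all the $L_k$ share the data (1)--(3). By Proposition~\ref{prop:band},
\[
I(L_k)=I(L)+k\,\ell(L),\qquad \ell(L)\neq0.
\]
Hence no two of them are contact isotopic. \qed

\subsection{Twins with the same contact framing}\label{sec:framing}
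The links above are distinguished by the contact framing of the edge $e$. To keep this framing fixed too, we exchange two zigzags of opposite signs. The obstruction is then a difference of Maslov potentials, as it is for Chekanov's knots \cite{Ch}.

We use the following theorem of Chekanov and Pushkar' \cite{CP}: for a Legendrian link in $\R^3$ with a $\Z$-valued Maslov potential, the number of graded normal rulings of a generic front is unchanged by a Legendrian isotopy along which the potential is continued.

\begin{thm}\label{thm:framing}
There are twins which are not contact isotopic, although the smooth isotopy between them matches the contact framings of all edges.
\end{thm}

\begin{proof}
Let $L$ be the chain of Example~\ref{ex:chain}, and obtain $L^\pm$ by applying $S_\pm$ on $e$ and $S_\mp$ on $e'$. Moving the two zigzags one at a time shows that $L^+$ and $L^-$ are twins, by Proposition~\ref{prop:twins}. In both links each of $e$ and $e'$ carries exactly one zigzag, so the framings match.

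Consider any chain in $\R^3$ with $r(A)=r(B)=0$. Let $\vartheta$ be the angle of the tangent vector in the $xy$-projection. Choose a continuous real lift of $\vartheta$ on $A$, and continue it to $e$ and then to $B$ by requiring
\[
0<\vartheta_e(p)-\vartheta_A(p)<\pi,\qquad 0<\vartheta_B(q)-\vartheta_e(q)<\pi.
\]
The integer nearest to $-\vartheta/\pi$ is constant between cusps and increases by one on going up through a cusp. It is therefore a Maslov potential $\mu$ on $A\cup B$. It is well-defined up to one overall constant, and it is continued along any isotopy of chains.

For $L^\pm$, let $d^\pm$ be the value of $\mu$ on the upper strand of $A$ minus its value on the lower strand of $B$. Applying $S_\pm$ on $e$ adds $\pm2\pi$ to $\vartheta_B$, so $d^+-d^-=4$.

The front of $A\cup B$ has two crossings, both between these two strands. Switching at neither gives a graded normal ruling. Switching at exactly one gives no ruling, since the two paths leaving the left cusp of $A$ would end at different cusps. Switching at both gives a normal ruling, which is graded exactly when the two strands have equal potential. So there are two graded normal rulings if these potentials agree, and one otherwise.

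Suppose that $L^+$ and $L^-$ are contact isotopic. By general position the link stays in $\R^3$ during the isotopy. Add the constant $d^+$ to the potential of $B$ throughout. Then $A\cup B$ has two graded normal rulings at the start and one at the end, which is a contradiction.
\end{proof}

\appendix
\section{Standard neighborhoods and the singular connected sum}\label{sec:sum}

Give $\R^3$ the contact form $\alpha=dz+x\,dy-y\,dx$. Let $X$ be the union of the oriented $x$- and $y$-axes, let $D=\{(x^2+y^2)^2+4z^2\leq1\}$, and let $\delta_t(x,y,z)=(tx,ty,t^2z)$. A \emph{standard chart} at a singular point $p$ of $L$ is a co-orientation preserving contact embedding $f$ of a neighborhood of $D$ such that $f(0)=p$ and $f^{-1}(L)=X$, with orientations.

Given standard charts $f_1,f_2$ for $(L_1,p_1)$ and $(L_2,p_2)$, the \emph{singular connected sum} of \cite{ABK} is formed by deleting the interiors of the balls $f_i(D)$ and gluing along $f_2\circ\iota\circ f_1^{-1}$. Here $\iota$ is a fixed contactomorphism of a collar of $\partial D$ which exchanges its two sides and preserves $X$. The resulting contact sphere is tight \cite{Co}, and hence standard \cite{El}. The identification with $S^3$ is immaterial, because every co-orientation preserving contactomorphism of $S^3$ is contact isotopic to the identity \cite{El}.

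Thus the sum is well-defined once the following is proved. The argument is the usual rescaling proof of the contact disc theorem \cite[\S2.6]{Ge}, together with the observation that $\delta_t$ preserves $X$.

\begin{prop}
Standard charts at $p$ exist. Any two of them, $f$ and $f'$, satisfy $f'=\psi_1\circ f$ near $D$ for a contact isotopy $\psi_t$ preserving $L$.
\end{prop}

\begin{proof}
Choose coordinates for $\alpha_0$ centered at $p$ in which the first branch is the oriented $x$-axis. The second branch has the form $(u(y),y,w(y))$ with $w'=yu'$. The map $(x-u(y),y,z-w(y))$ preserves $\alpha_0$, fixes the $x$-axis and takes this branch to the $y$-axis. The map $(x,y,2z-xy)$ preserves both axes and pulls $\alpha$ back to $2\alpha_0$. Rescaling by a suitable $\delta_t$ now gives a standard chart.

Next we join $f$ to $f'$ through standard charts. Near $0$ put $g=f^{-1}f'$, write $g^*\alpha=\rho\alpha$, and let $g_t=\delta_t^{-1}g\delta_t$. The map $g$ preserves each oriented axis, since it respects the order. By Taylor's formula, $g_t$ therefore extends smoothly to $t=0$, and the first two components of $g_0$ are $(ax,by)$ with $a,b>0$. The equation $g_0^*\alpha=\rho(0)\alpha$ then forces $g_0=(ax,by,abz)$. Continue the path from $g_0$ to the identity through maps of this form. For small $\epsilon$, the maps $fg_t\delta_\epsilon$ form a path of standard charts between $f'\delta_\epsilon$ and $f\delta_\epsilon$. These in turn are joined to $f'$ and $f$ by letting $\epsilon$ increase to $1$.

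Finally, let $f_t$ be a smooth path of standard charts from $f$ to $f'$. Its contact Hamiltonian $\lambda(\partial_tf_t)\circ f_t^{-1}$ vanishes on $L$, because $f_t$ maps each axis into a fixed branch of $L$. Cut it off outside a neighborhood of $f_t(D)$. The resulting function on $S^3$ still vanishes on $L$, so its contact vector field is tangent to every branch of $L$. Its flow is the desired isotopy $\psi_t$.
\end{proof}

\begin{thebibliography}{ABK}

\bibitem[ABK]{ABK} B.~H. An, Y.~Bae and S.~Kim, \emph{Legendrian singular links and singular connected sums}, J. Symplectic Geom. \textbf{16} (2018), 885--930. Theorem numbers refer to arXiv:1503.00818.

\bibitem[Ch]{Ch} Yu.~V. Chekanov, \emph{Invariants of Legendrian knots}, Proceedings of the ICM (Beijing, 2002), Vol.~II, 385--394.

\bibitem[CP]{CP} Yu.~V. Chekanov and P.~E. Pushkar', \emph{Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures}, Russian Math. Surveys \textbf{60} (2005), 95--149.

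\bibitem[Co]{Co} V.~Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 659--663.

\bibitem[El]{El} Y.~Eliashberg, \emph{Contact 3-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992), 165--192.

\bibitem[FT]{FT} D.~Fuchs and S.~Tabachnikov, \emph{Invariants of Legendrian and transverse knots in the standard contact space}, Topology \textbf{36} (1997), 1025--1053.

\bibitem[Ge]{Ge} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[K]{K} L.~H. Kauffman, \emph{The Conway polynomial}, Topology \textbf{20} (1981), 101--108.

\bibitem[LO]{LO} P.~Lambert-Cole and D.~O'Donnol, \emph{Planar Legendrian graphs}, arXiv:1604.00836.

\bibitem[N1]{N1} R.~Nikkuni, \emph{Delta edge-homotopy invariants of spatial graphs via disk-summing the constituent knots}, arXiv:math/0703319.

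\bibitem[N2]{N2} R.~Nikkuni, \emph{An intrinsic non-triviality of graphs}, arXiv:0804.4229.

\bibitem[OP]{OP} D.~O'Donnol and E.~Pavelescu, \emph{Legendrian theta-graphs}, arXiv:1303.2128.

\end{thebibliography}
\end{document}
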